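\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xcolor,framed}
\colorlet{shadecolor}{gray!15}
\newcommand{\eps}{\varepsilon}
\newcommand{\polylog}{\operatorname{polylog}}
\newtheorem{thm}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newenvironment{theo}{\begin{shaded}\begin{thm}}{\end{thm}\end{shaded}}

\begin{document}
\title{Deterministic Dynamic Matching in General Graphs:\\ Below the $m^{1/4}$ and $\sqrt m$ Update Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two update times have stood for a decade in fully dynamic matching. Gupta and Peng [FOCS'13] maintain a $(1+\eps)$-approximate maximum matching in time $O_\eps(\sqrt m)$, and only randomized algorithms have improved on this substantially. Bernstein and Stein [ICALP'15, SODA'16] maintain a $(3/2+\eps)$-approximation in time $O_\eps(m^{1/4})$ using an \emph{edge degree constrained subgraph (EDCS)}. Grandoni, Schwiegelshohn, Solomon and Uzrad [SOSA'22] made the latter bound worst-case in general graphs. To our knowledge it has not been lowered, even with randomization and amortization.

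We lower both bounds by a factor of $2^{\Omega(\sqrt{\log m})}$, deterministically and in general graphs. Our time bounds are amortized. The algorithms rest on a deterministic version of the Larsen--Williams structure for online matrix-vector multiplication (OMv), which lets us repair an EDCS in batches. We also show that, under the OMv conjecture, maintaining an exact EDCS with parameter $\beta$ in graphs of maximum degree $\Delta$ takes $\Delta^{1-o(1)}/\beta$ time per update. The known algorithm for that task is therefore essentially optimal.
\end{abstract}

\section{Introduction}
A fully dynamic matching algorithm keeps a large matching in a graph whose edges are inserted and deleted. The central problem in the area is the trade-off between the approximation factor and the update time. We write $\rho$-MCM for a matching whose size is at least $1/\rho$ times the maximum, $m$ for the current number of edges, and $O_\eps$ for bounds that hide the dependence on $\eps$. Well below factor 2, the deterministic trade-off is anchored at two points: time $\sqrt m$ for factor $1+\eps$, and time $m^{1/4}$ for factor $3/2+\eps$.

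\begin{shaded}
\begin{question}\label{q}
Can a $(3/2+\eps)$-MCM be maintained substantially faster than $m^{1/4}$ per update? Can a $(1+\eps)$-MCM be maintained \emph{deterministically} substantially faster than $\sqrt m$?
\end{question}
\end{shaded}

\paragraph{Approximation $3/2+\eps$.}
Bernstein and Stein \cite{BS15,BS16} introduced the EDCS and obtained update time $O_\eps(m^{1/4})$, worst-case in bipartite graphs and amortized in general ones. Our starting point is the algorithm of Grandoni, Schwiegelshohn, Solomon and Uzrad \cite{GSSU}, whose bound is worst-case in all graphs. It maintains an EDCS of degree at most $\beta$ in time $O_\eps(1+\Delta/\beta)$, and spends $O_\eps(\beta)$ on a matching inside it. Kiss \cite{Kiss} gave a different worst-case algorithm. Polynomially faster algorithms are known only for factors closer to 2 \cite{BLM,BK}.

\paragraph{Approximation $1+\eps$.}
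The $O_\eps(\sqrt m)$ bound is due to Gupta and Peng \cite{GP}. For dense $n$-vertex graphs, Assadi, Behnezhad, Khanna and Li \cite{ABKL} saved a factor of $(\log^*n)^{\Omega(1)}$. Liu \cite{Liu} obtained amortized time $O_\eps(n/2^{\Omega(\sqrt{\log n})})$ using the OMv algorithm of Larsen and Williams \cite{LW}. Other algorithms have update times governed by the density of ordered Ruzsa--Szemer\'edi graphs \cite{BG,AKK}, for which no polynomially sublinear bound is known. All of these improvements are randomized.

\paragraph{Bounded arboricity graphs.}
In graphs of arboricity $\alpha\le\sqrt m$, the two update times become $O_\eps(\alpha)$ \cite{PS} and $O_\eps(\sqrt\alpha)$ \cite{GSSU}. We use these results when the maximum matching is small.

\subsection{Our contribution}
We answer both parts of Question~\ref{q} with a saving larger than any polylogarithmic factor. Below, $c>0$ is an absolute constant and the graph starts with no edges.

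\begin{theo}\label{t1}
For every $\eps>0$, a deterministic algorithm maintains a $(3/2+\eps)$-MCM of a fully dynamic general graph in amortized update time $O_\eps\big(m^{1/4}/2^{c\sqrt{\log m}}\big)$.
\end{theo}

\begin{theo}\label{t2}
For every $\eps>0$, a deterministic algorithm maintains a $(1+\eps)$-MCM of a fully dynamic general graph in amortized update time $O_\eps\big(\sqrt m/2^{c\sqrt{\log m}}\big)$.
\end{theo}

Theorem~\ref{t1} improves on all previous algorithms known to us for this factor, including randomized ones. Theorem~\ref{t2} matches the form of Liu's randomized bound. Our third result explains the term $\Delta/\beta$ in \cite{GSSU}.

\begin{theo}\label{t3}
Fix $\delta>0$, an integer function $1\le\beta=\beta(\Delta)\le\Delta^{1-\delta}$, and $\beta^-\in(2\beta/3,\beta)$. Unless the OMv conjecture fails, no algorithm maintains a $(\beta,\beta^-)$-EDCS in graphs of maximum degree $\Delta$ with amortized update time $O(\Delta^{1-\delta}/\beta)$. This holds even for randomized algorithms against an oblivious adversary, on bipartite graphs of size $O(\Delta^2)$.
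\end{theo}

These results fall short of the main goal of the area, which is a \emph{polynomial} improvement of either bound. They also do not improve the \emph{worst-case} bounds of \cite{GP,GSSU}. Theorem~\ref{t3} concerns the exact EDCS and is not a lower bound for approximate matching.

\subsection{Technical Overview}
The argument has three steps.

The first step is a data structure that tests whether a submatrix of a small Boolean matrix is all zero. As in \cite{LW}, it remembers the sparse rectangles it has met, and examines only the positions of a query that lie outside them. The structure of \cite{LW} is randomized in two places: to find a one in a dense rectangle, and to locate the remaining positions. We use matrices so small that any polynomial preprocessing time is affordable, and this allows both random choices to be fixed deterministically. The counting step adapts the polynomial method of \cite{AWY,CW}.

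The second step concerns graphs that consist of a dense \emph{core} and a bounded-degree remainder. In \cite{GSSU}, a vertex whose EDCS degree has drifted notifies all its neighbors, and this is the source of the term $\Delta/\beta$. We send no notifications inside the core. We let the drift accumulate until it may have affected a small fraction of the vertices, and then repair all of them in one \emph{sweep} over the adjacency matrix. A sweep opens a block of the matrix only when the first step reports a useful edge in it, following the block-scanning idea of \cite{VW}. Between sweeps the subgraph is an EDCS apart from a few vertices, much like the damaged EDCS of \cite{Kiss}. Sweeps also implement an auction algorithm \cite{ALT}, which gives the factor $1+\eps$.

The third step brings an arbitrary graph into this form, with a core of about $\sqrt m$ vertices. It uses a variant of Solomon's edge marking \cite{Sol}.

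\paragraph{Related work.}
Faster algorithms exist when only the \emph{size} of the matching is needed \cite{Beh,BKSW,BKS}; ours maintain the matching itself. For maximal matching, Chuzhoy, Khanna and Song \cite{CKS} recently obtained deterministic amortized time $n^{1/2+o(1)}$. The OMv conjecture was formulated in \cite{HKNS}, and its connection to approximate matching is due to Liu \cite{Liu}.

\paragraph{Organization.}
Section~\ref{prel} collects notation and cited results. Sections~\ref{p1}, \ref{p2} and~\ref{p3} carry out the three steps. Section~\ref{lb} proves Theorem~\ref{t3}.

\section{Preliminaries}\label{prel}
Graphs are simple, logarithms are base 2, and we work in the word RAM. We assume that $1/\eps$ is a sufficiently large integer. The maximum matching size of $G$ is $\mu(G)$. Since $G$ has a vertex cover of size $2\mu(G)$, its arboricity is at most $2\mu(G)$, and it has at most $2\Delta\mu(G)$ edges if its maximum degree is $\Delta$.

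Given a subgraph $H$ of $G$, the \emph{weight} of an edge $(u,v)$ of $G$ is $w(u,v)=d_H(u)+d_H(v)$. We call $H$ a \emph{$(\beta,\beta^-)$-EDCS} of $G$ if
\begin{enumerate}
\item[(P1)] every edge of $H$ has weight at most $\beta$, and
\item[(P2)] every edge of $G$ outside $H$ has weight at least $\beta^-$.
\end{enumerate}

We use the following known results.

\begin{lemma}[\cite{BS16,AB}]\label{edcs}
Let $\lambda\le\eps/100$ and $\beta\ge32\lambda^{-3}$. Every $(\beta,(1-\lambda)\beta)$-EDCS $H$ of $G$ satisfies $\mu(G)\le(3/2+\eps)\mu(H)$.
\end{lemma}

\begin{lemma}[\cite{GP}]\label{gp}
In graphs of maximum degree $\Delta$, a $(1+\eps)$-MCM can be maintained deterministically in update time $O(\Delta/\eps^2)$.
\end{lemma}

\begin{lemma}[\cite{Sol,GSSU}]\label{arb}
For any given $\alpha\ge1$ there are deterministic algorithms with update times $O_\eps(\alpha)$ and $O_\eps(\sqrt\alpha)$ on every dynamic graph. Whenever the current arboricity is at most $\alpha$, their matchings are a $(1+\eps)$-MCM and a $(3/2+\eps)$-MCM, respectively.
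\end{lemma}
Both algorithms run on Solomon's sparsifier, whose degree is $O(\alpha/\eps)$ whatever the actual arboricity is. This is why their time bounds hold on every graph.

\begin{lemma}[\cite{Cop}; see also \cite{Wil}]\label{cop}
An $n\times n^{0.1}$ matrix and an $n^{0.1}\times n$ matrix with $O(\log n)$-bit integer entries can be multiplied deterministically in time $n^2\polylog n$.
\end{lemma}

\begin{lemma}[\cite{AGHP}]\label{aghp}
For fixed $\ell$, one can construct in time $O_\ell(n\polylog n)$ a family of $O_\ell(\log^2n)$ maps $[n]\to\{0,1\}$ such that every assignment to at most $\ell$ elements agrees with at least a $2^{-\ell-1}$ fraction of the maps.
\end{lemma}

\section{Faster Matching, Part I: Emptiness Queries}\label{p1}
Let $X$ be an $s\times s$ Boolean matrix, where $s$ is a sufficiently large power of 64, and put
\[ g=2^{\lfloor\sqrt{\log s}/20\rfloor}. \]
A \emph{rectangle} $A\times B$ is the product of a set of rows and a set of columns. An \emph{emptiness query} asks whether a given rectangle contains a one. The goal of this section is the following lemma.

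\begin{lemma}\label{empty}
A deterministic data structure answers any online sequence of $q$ emptiness queries on $X$ in total time $O(s^{12}+q\cdot s^2/g)$, including preprocessing.
\end{lemma}

Rectangles with many ones are handled by a fixed set of witnesses.

\begin{lemma}\label{wit}
In time $O(s^{12})$ we can find a set $Z$ of at most $3s^{11/6}$ ones of $X$ such that every rectangle disjoint from $Z$ contains at most $2s^{11/6}$ ones.
\end{lemma}
\begin{proof}
Let $\rho=s^{-1/6}$. Identify the positions of $X$ with the field of order $s^2$, and fix a set $F$ of $\rho s^2$ field elements. For a uniformly random polynomial $f$ of degree at most 3, let $Z=\{e: X_e=1,\ f(e)\in F\}$. Define the matrix $E$ by $E_e=\mathbf 1[e\in Z]/\rho-X_e$. Its entries are 4-wise independent with mean zero, second moment at most $1/\rho$, and fourth moment at most $1/\rho^3$.

In the sum
\[ \operatorname{tr}\big((EE^\top)^2\big)=\sum_{x,x',y,y'}E_{xy}E_{x'y}E_{x'y'}E_{xy'}, \]
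only terms with $x=x'$ or $y=y'$ have nonzero expectation. So the expected trace is at most $2s^3/\rho^2+s^2/\rho^3\le3s^3/\rho^2$. By Markov's inequality, some $f$ gives both $|Z|\le3\rho s^2$ and trace at most $9s^3/\rho^2$. We find it by trying all $s^8$ polynomials.

For this $f$, the spectral norm of $E$ is at most $2s^{3/4}\rho^{-1/2}=2s^{5/6}$. If $A\times B$ avoids $Z$, its number of ones is $-\mathbf 1_A^\top E\mathbf 1_B\le s\|E\|\le2s^{11/6}$.
\end{proof}

The structure also keeps a list of \emph{recorded} rectangles $A_1\times B_1,\dots,A_d\times B_d$, initially empty. We will ensure that $d\le2g^3$. A position is \emph{seen} if it lies in a recorded rectangle. Partition the rows and the columns into groups of $g$; the product of a row group and a column group is a \emph{tile}.

\begin{lemma}\label{count}
Given $d\le2g^3$ recorded rectangles, in time $O(s^3)$ we can define a set of \emph{suspect} positions with these properties.
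\begin{enumerate}
\item Every unseen position is suspect, and at most $s^2/(2g^3)$ seen positions are suspect.
\item Given $A\times B$, we can count its suspect positions in every tile in total time $O(s^2/g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a position $e$, let $z(e)\subseteq[d]$ index the recorded rectangles that contain $e$.

Given any set of seen positions, we can find $P\subseteq[d]$ such that $|P\cap z(e)|$ is odd for at least half of them. Indeed, decide for $i=1,\dots,d$ in turn whether $i\in P$. This decision settles the parity of every position with $\max z(e)=i$, and we take the choice that makes at least half of these odd. Repeat this $r=3\log g+1$ times, each time on the seen positions whose parities have all been even, to get $P_1,\dots,P_r$. Call $e$ suspect if every $|P_j\cap z(e)|$ is even. As $2^r=2g^3$, the first property holds.

For $S\subseteq[r]$, let $P_S$ be the symmetric difference of the sets $P_j$ with $j\in S$. Then
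\[
2^r\cdot\mathbf 1[e\text{ is suspect}]
=\sum_{S\subseteq[r]}\ \prod_{i\in P_S}\big(1-2\cdot\mathbf 1[i\in z(e)]\big)
=\sum_{T\subseteq[d]}c_T\cdot\mathbf 1[T\subseteq z(e)],
\]
where $c_T=(-2)^{|T|}\,|\{S:T\subseteq P_S\}|$. Let $D=r+2\log g+1=5\log g+2$. Modulo $2^D$, the terms with $|T|\ge D$ vanish. The number of other terms is at most
\[ (d+1)^D\le2^{(3\log g+2)(5\log g+2)}\le2^{35\log^2g}\le s^{0.09}, \]
and we precompute their coefficients.

The condition $T\subseteq z(e)$ says that $e$ lies in the rectangle $A_T\times B_T$, where $A_T=\bigcap_{i\in T}A_i$ and $B_T=\bigcap_{i\in T}B_i$. So if the tile $I\times J$ contains $t$ suspect positions of $A\times B$, then
\[ 2^rt\equiv\sum_{|T|<D}c_T\,|I\cap A\cap A_T|\cdot|J\cap B\cap B_T|\pmod{2^D}. \]
This determines $t$, because $t\le g^2<2^{D-r}$.

Over all tiles, the right-hand sides are the entries of the product of an $(s/g)\times s^{0.09}$ matrix and an $s^{0.09}\times(s/g)$ matrix. We build these matrices in time $s^{1.09}\polylog s$. By Lemma~\ref{cop} we multiply them in time $(s/g)^2\polylog s=O(s^2/g)$.
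\end{proof}

\begin{proof}[Proof of Lemma~\ref{empty}]
We store $Z$ and the set $W$ of all seen ones. A query $A\times B$ is answered as follows.
\begin{enumerate}
\item If the rectangle contains an element of $Z\cup W$, report a one.
\item Otherwise count its suspect positions in every tile. If there are at most $s^2/g^3$ in total, inspect every tile with a nonzero count and answer accordingly.
\item Otherwise inspect the whole rectangle and answer accordingly. Record it, add its ones to $W$, and rerun the preprocessing of Lemma~\ref{count}.
\end{enumerate}
If we reach step 2, every one in the rectangle is unseen and hence suspect. So the answer is correct. Step 2 inspects at most $g^2\cdot s^2/g^3=s^2/g$ entries.

Each execution of step 3 makes more than $s^2/(2g^3)$ unseen positions seen. So it runs at most $2g^3$ times, which gives $d\le2g^3$ and a total cost of $O(g^3s^3)$. A recorded rectangle avoids $Z$, so it adds at most $2s^{11/6}$ elements to $W$. Step 1 therefore takes time $O(g^3s^{11/6})=O(s^2/g)$.
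\end{proof}

\section{Faster Matching, Part II: Graphs with a Dense Core}\label{p2}
We say that a dynamic graph $G'$ is \emph{$(N,\eta)$-split} if every edge is labelled \emph{core} or \emph{sparse} when it is inserted, subject to two conditions. The endpoints of core edges are \emph{core vertices}, which receive permanent distinct indices in $[N]$. The sparse edges form a graph of maximum degree at most $\eta$. The graph starts with no edges, and $N$ is sufficiently large.

Let $s$ be the largest power of 64 not exceeding $N^{0.01}$, and define $g$ as in Section~\ref{p1}. Thus $g=2^{\Omega(\sqrt{\log N})}$. Pad the adjacency matrix of the core edges and cut it into $s\times s$ \emph{blocks}. Setting up the table of blocks takes time $O(N^2/g)$, once.

Each nonzero block has its own copy of the structure of Lemma~\ref{empty}. When an entry of the block changes, we discard this copy, build a new one, and charge its entire $O(s^{12})$ term to that update. Hence \emph{a core update costs $O(N^{0.12})$, and every emptiness query costs $O(s^2/g)$}.

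Suppose that the vertices are divided into $k$ classes, and that the classes of its endpoints determine whether an edge is \emph{wanted}. A \emph{sweep} visits the blocks in turn. At each block it uses at most $k^2$ emptiness queries, with the current classes, to test for a wanted edge. If there is one, it \emph{opens} the block and processes each of its edges. Processing may change the classes. A sweep costs $O(k^2N^2/g)$, plus $O(s^2)$ per opened block, plus the cost of processing.

Both algorithms below allow an additive error governed by an integer $\nu\ge1$. Their update times depend on
\[ \Lambda=\eta+\frac{N^2}{g\nu}, \]
which takes over the role of the maximum degree.

\subsection{Repairing an EDCS in batches}
Let $k=400/\eps$. Let $\beta$ be a multiple of $k$ with $k^3\le\beta\le N^{0.9}$, and put $b=\beta/k$. We maintain a subgraph $H$ of $G'$ that satisfies (P1), so its degrees are below $\beta$. The class of a vertex $v$ is $\lfloor d_H(v)/b\rfloor$. An edge is wanted if the classes of its endpoints sum to at most $k-3$. Thus a wanted edge has weight at most $\beta-b-2$, and any other edge has weight at least $\beta-2b$.

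To \emph{examine} an edge, do nothing unless it is wanted and outside $H$. In that case add it to $H$. Then, for each endpoint in turn, if some edge of $H$ at that endpoint has weight above $\beta$, remove one such edge. A removal returns the endpoint to its previous degree, and the new edge has weight at most $\beta-b$. So (P1) is restored, and each removed edge had weight exactly $\beta+1$. An examination takes time $O(\beta)$ if it adds the edge, and $O(1)$ otherwise.

An edge inserted into $G'$ is examined, and an edge deleted from $G'$ is dropped from $H$. Call any departure of an edge from $H$ a \emph{loss}. After each update we apply the following rules until neither applies.
\begin{enumerate}
\item[(R1)] If $v$ has had at least $b$ incident losses since its last refresh began, \emph{refresh} $v$ by examining all its sparse edges.
\item[(R2)] If there have been at least $b\nu$ losses in total since the last sweep began, run a sweep that examines every edge of each opened block.
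\end{enumerate}
Before the first refresh or sweep, losses are counted from the start.

The next lemma uses the standard EDCS potential \cite{BS16,AB}. It shows in particular that the rules terminate.

\begin{lemma}\label{changes}
During $T$ updates, there are at most $kT$ additions to $H$ and at most $kT$ losses.
\end{lemma}
\begin{proof}
Let $\Phi=2\beta|E(H)|-\sum_vd_H(v)^2$, which is initially zero. Adding an edge of current weight $w\le\beta-b-2$ raises $\Phi$ by $2\beta-2w-2\ge2b$. Removing an edge of current weight $w$ changes $\Phi$ by $2w-2-2\beta$. This is zero for the removals made during an examination, and at least $-2\beta$ for a deletion from $G'$.

Finally, $\Phi$ never exceeds $2\beta$ times the number of insertions into $G'$. So there are at most $2\beta T/(2b)=kT$ additions. Every loss follows an addition of the same edge.
\end{proof}

\begin{lemma}\label{quality}
After each update, $(3/2+\eps)\mu(H)\ge\mu(G')-2\nu$.
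\end{lemma}
\begin{proof}
Let $D$ be the set of vertices with at least $b$ incident losses since the last sweep began. By (R2), $|D|<2\nu$.

Consider an edge $e$ of $G'$ outside $H$ with no endpoint in $D$. Take the last moment at which $e$ was examined, was removed from $H$, or lay in a block that a sweep declined to open. Such a moment exists because $e$ was examined on insertion. Immediately afterwards $e$ was outside $H$, since otherwise a removal would have come later. So either $e$ was not wanted, or it had just been removed at weight $\beta+1$. In both cases its weight was at least $\beta-2b$.

If $e$ is sparse, this moment is no earlier than the start of the last refresh of either endpoint. If $e$ is a core edge, it is no earlier than the start of the last sweep. By (R1) in the first case and the definition of $D$ in the second, each endpoint has had fewer than $b$ losses since then. So $e$ now has weight at least $\beta-4b=(1-\eps/100)\beta$.

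Delete from $G'$ the edges outside $H$ that touch $D$. This lowers the matching number by at most $2\nu$, and $H$ is a $(\beta,(1-\eps/100)\beta)$-EDCS of what remains. Lemma~\ref{edcs} applies because $\beta\ge k^3\ge32(100/\eps)^3$.
\end{proof}

We run the algorithm of Lemma~\ref{gp} on $H$, and bound the total time for $T$ updates using Lemma~\ref{changes}.
\begin{itemize}
\item Each of the $O(kT)$ changes to $H$ costs $O_\eps(\beta)$.
\item There are at most $2kT/b$ refreshes. Apart from additions, each costs $O(\eta)$.
\item There are at most $kT/(b\nu)$ sweeps, each with a base cost of $O(k^2N^2/g)$.
\item An opened block either contains an edge of $H$ when it is opened, or causes an addition. So the number of blocks a sweep opens is at most $N\beta$ plus twice its number of additions. The first term costs $O(N\beta s^2)=O(N^2/g)$, and the second costs $O(s^2)$ per addition.
\end{itemize}
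Adding the cost of core updates, we obtain the following.

\begin{lemma}\label{three}
For any $\beta$ as above, we can maintain a matching $M$ of $G'$ with $(3/2+\eps)(1+\eps)|M|\ge\mu(G')-2\nu$ in amortized update time $O_\eps(\beta+\Lambda/\beta+N^{0.12})$.
\end{lemma}

\subsection{A near-maximum matching from sweeps}
In this subsection $\mu=\mu(G')$, and $\tilde O$ hides factors polylogarithmic in $N$ and the number of edges. There are at most $2\eta\mu$ sparse edges, and so at most $N+4\eta\mu$ non-isolated vertices.

Given disjoint vertex sets $A$ and $B$, we can find a maximal matching between them in time $O(N^2/g+\eta\mu)$. Call an edge wanted if it joins an unmatched vertex of $A$ to an unmatched vertex of $B$. Add wanted edges greedily, first by scanning the sparse edges and then by one sweep. An edge that is not wanted never becomes wanted, so the result is maximal. Each opened block adds a core edge to the matching, so at most $N$ blocks are opened.

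The next lemma is a variant of the auction algorithm of \cite{ALT}.

\begin{lemma}\label{auction}
Let $G'[L,R]$ be the bipartite subgraph between disjoint vertex sets $L$ and $R$. For any integer $k\ge1$, using $k^3$ maximal matching computations as above, we can find in $G'[L,R]$ a matching of size at least $\mu(G'[L,R])-2\mu/k$.
\end{lemma}
\begin{proof}
Keep a matching $M$, a label $q(x)$ for each $x\in L$, and a price $p(y)$ for each $y\in R$. Initially $M$ is empty and all labels and prices are zero.

Run $k^2$ rounds, each with steps $j=0,\dots,k-1$. In step $j$, compute a maximal matching $F$ between the free vertices of $L$ with label $j$ and the vertices of $R$ with price $j$. Each edge $(x,y)\in F$ is a \emph{bid}: it replaces the edge of $M$ at $y$, if there is one, and sets $p(y)=j+1$. The free vertices with label $j$ that $F$ misses get label $j+1$.

Three invariants hold throughout. Every edge has $p(y)\ge q(x)$, by the maximality of $F$. Every edge of $M$ has $p(y)=q(x)+1$. A vertex of $R$ is free exactly when its price is zero.

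Call a free vertex of $L$ \emph{active} if its label is below $k$. A vertex that is active at the start of a round either bids once in that round or reaches label $k$. A vertex displaced in step $j$ has label $j-1$, so it waits for the next round. Hence the number of active vertices after a round is at most the number of bids in that round, which is at most the number of active vertices before it. The total number of bids is $\sum_yp(y)\le k\mu$. So at most $\mu/k$ vertices are active at the end.

By the invariants, along an augmenting path that starts at a vertex with label $k$, the first price is at least $k$ and each later price is lower by at most one. The path ends at price zero, so it contains at least $k$ edges of $M$. There are $\mu(G'[L,R])-|M|$ vertex-disjoint augmenting paths. At most $\mu/k$ of them start at an active vertex, and at most $|M|/k\le\mu/k$ start at a vertex with label $k$.
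\end{proof}

To pass to general graphs, we derandomize the random bipartitions of \cite{LPP}.

\begin{lemma}\label{static}
A matching of $G'$ of size at least $(1-\eps)\mu$ can be computed in time $\tilde O_\eps(N^2/g+\eta\mu)$.
\end{lemma}
\begin{proof}
Let $\ell=4/\eps+2$, and apply Lemma~\ref{aghp} to the non-isolated vertices. Start with $M=\emptyset$.

In one iteration we do the following for each map $\sigma$ in the family. Let $M_\sigma$ consist of the edges of $M$ whose endpoints have different values under $\sigma$. Split the free vertices and the endpoints of $M_\sigma$ into $L$ and $R$ according to $\sigma$. Apply Lemma~\ref{auction} with $k=2^{\ell+4}/\eps$ to get $M'_\sigma$, and form the matching $(M\setminus M_\sigma)\cup M'_\sigma$. At the end of the iteration, replace $M$ by the largest of these matchings if it is larger than $M$.

Suppose $|M|<(1-\eps)\mu$. Then there are more than $\eps\mu$ vertex-disjoint augmenting paths. Fewer than $\eps\mu/2$ of them contain more than $2/\eps$ edges of $M$, so at least $\eps\mu/2$ have at most $\ell$ vertices. By averaging, some $\sigma$ alternates along at least $2^{-\ell-2}\eps\mu$ of these paths. They lie in $G'[L,R]$ and augment $M_\sigma$, so
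\[ |M'_\sigma|\ge|M_\sigma|+2^{-\ell-2}\eps\mu-2\mu/k=|M_\sigma|+2^{-\ell-3}\eps\mu. \]
Therefore $2^{\ell+3}/\eps$ iterations suffice.
\end{proof}

We now recompute lazily, as in \cite{GP}. Suppose Lemma~\ref{static} returns $M_0$ when the matching number is $\mu_0$. For the next $T=\max\{\nu,\lfloor\eps|M_0|\rfloor\}$ updates we only drop deleted edges from the matching. Then we recompute.

Each update raises the gap $\mu-|M|$ by at most one, so the gap stays at most $2\eps\mu_0+\nu$. Also $\mu\ge\mu_0-\nu-\eps\mu_0$, which gives $\mu_0\le2(\mu+\nu)$. At the next recomputation $\mu\le\mu_0+T=O(T/\eps)$ and $T\ge\nu$, so its cost is $\tilde O_\eps(\Lambda T)$. This proves the following.

\begin{lemma}\label{one}
We can maintain a matching $M$ of $G'$ with $|M|\ge(1-4\eps)\mu(G')-3\nu$ in amortized update time $\tilde O_\eps(\Lambda+N^{0.12})$.
\end{lemma}

\section{Input Sparsification, Part III: Final Update Times}\label{p3}
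We divide the updates to the input graph $G$ into phases. A phase that begins with $m_0$ edges lasts $\max\{1,\lceil m_0/2\rceil\}$ updates. If $m_0$ is below a large constant depending on $\eps$, we recompute a maximum matching after each update. Otherwise we start all structures afresh and feed them the $m_0$ existing edges as insertions. Such a phase has at most $2m_0$ insertions, and $m=\Theta(m_0)$ throughout it. Vertices and edges are located through search trees, at an overhead of $O(\log m)$.

Set
\[
h=2^{c_0\sqrt{\log m_0}},\quad \tau=\lceil\sqrt{m_0}/h\rceil,\quad N=\lceil4m_0/\tau\rceil,\quad \eta=2\tau/\eps,\quad \nu=\lceil\eps\tau\rceil .
\]
Since $N\ge\sqrt{m_0}$, we have $g=2^{\Omega(\sqrt{\log m_0})}$. We choose the absolute constant $c_0>0$ small enough that $h^4\le g$.

\paragraph{Maintaining a split subgraph.}
A vertex joins the core, for the rest of the phase, once $\tau$ of the phase's insertions have touched it. So there are at most $N$ core vertices, and every other vertex has degree below $\tau$. The subgraph $G'$ consists of:
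\begin{itemize}
\item every edge between two core vertices, as a core edge;
\item every edge between two non-core vertices, as a sparse edge;
\item for each core vertex, $\eta$ of its edges to non-core vertices (all of them if it has fewer), as sparse edges.
\end{itemize}
This graph is $(N,\eta)$-split. Each core vertex keeps a list of its omitted edges, from which it replaces any edge that leaves its selection. A change of label is a deletion followed by an insertion.

An update to $G$ causes $O(1)$ updates to $G'$, plus $O(\tau)$ for each vertex that joins the core. So $G'$ undergoes $O(m_0+N\tau)=O(m_0)$ updates in a phase.

\begin{lemma}\label{sparse}
At all times, $\mu(G')\ge(1-\eps)\mu(G)$.
\end{lemma}
\begin{proof}
Let $M^*$ be a maximum matching of $G$, and let $M_0$ be its part in $G'$. Each edge of $M^*\setminus M_0$ has exactly one core endpoint. Let $Y$ be the set of these endpoints. Every vertex of $Y$ has $\eta$ edges in $G'$ to non-core vertices.

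The non-core vertices matched by $M_0$ have total degree at most $2\tau\mu(G)=\eps\eta\mu(G)$. So at least $\eta(|Y|-\eps\mu(G))$ edges of $G'$ join $Y$ to non-core vertices that $M_0$ leaves free. They form a bipartite graph of maximum degree at most $\eta$. By K\H{o}nig's edge-colouring theorem it has a matching of size at least $|Y|-\eps\mu(G)$. This matching is vertex-disjoint from $M_0$, and $|M_0|+|Y|=\mu(G)$.
\end{proof}

\paragraph{Completing the proofs of Theorems~\ref{t1} and~\ref{t2}.}
Since $N=O(h\sqrt{m_0})$ and $h^4\le g$,
\[ \Lambda=O_\eps\Big(\frac{\sqrt m}{h}+\frac{h^3\sqrt m}{g}\Big)=O_\eps\Big(\frac{\sqrt m}{h}\Big). \]
The one-time cost $O(N^2/g)$ is $O(m_0)$, and the term $N^{0.12}$ is $O(m^{0.1})$.

For Theorem~\ref{t1}, run Lemma~\ref{three} on $G'$ with $\beta=\Theta_\eps(\sqrt\tau)$. Its update time is $O_\eps(m^{1/4}/\sqrt h)$. For Theorem~\ref{t2}, run Lemma~\ref{one} on $G'$, with update time $\tilde O_\eps(\sqrt m/h)$. Whenever $\mu(G)\ge\tau$ we have $\nu\le2\eps\mu(G)$. By Lemma~\ref{sparse}, the approximation factors for $G$ are then $3/2+O(\eps)$ and $1+O(\eps)$.

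Whenever $\mu(G)<\tau$, the arboricity of $G$ is at most $2\tau$. So we also run on $G$ the corresponding algorithm of Lemma~\ref{arb}, with $\alpha=2\tau$. Its update time is $O_\eps(\sqrt\tau)$ or $O_\eps(\tau)$, which is within the same bounds.

At every moment, one of the two matchings has the required size. Their union has maximum degree 2, and the number of changes to it is bounded by the running time. Applying Lemma~\ref{gp} to this union gives a single explicit matching. Rescaling $\eps$ and taking $c=c_0/3$, which absorbs the logarithmic factors, proves both theorems. \qed

\section{A Lower Bound for Maintaining an EDCS}\label{lb}
We use the following consequence of the OMv conjecture \cite{HKNS}. For no $\delta>0$ can an algorithm with error probability at most $1/3$ answer $s$ online emptiness queries on an $s\times s$ Boolean matrix in total time $O(s^{3-\delta})$.

\begin{proof}[Proof of Theorem~\ref{t3}]
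View the matrix as a bipartite graph between rows and columns, and insert its edges. Let $\Delta=2s$. We may assume $\beta\le s$, as $s$ is large. Reserve $\beta$ private leaves for each row and each column.

To answer the query $A\times B$, connect every row outside $A$ and every column outside $B$ to all its leaves. Report a one if the maintained EDCS $H$ has an edge between $A$ and $B$. Then delete the leaf edges. The graph is always bipartite, with maximum degree at most $\Delta$ and size $O(\Delta^2)$.

Let $v$ be a vertex connected to its leaves. If all $\beta$ of its leaf edges were in $H$, each would have weight at least $\beta+1$, violating (P1). So one of them is missing, and (P2) gives $d_H(v)\ge\beta^-$.

Suppose $H$ has no edge between $A$ and $B$. Then every $H$-neighbor of a vertex in $A\cup B$ has degree at least $\beta^-$ in $H$. By (P1), every vertex of $A\cup B$ has degree at most $\beta-\beta^-<\beta/3$ in $H$. An edge of the graph between $A$ and $B$ would then have weight below $2\beta/3<\beta^-$, violating (P2). So the answer is correct.

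The $s$ queries use $O(s^2\beta)$ updates in total. Reading $H$ takes time $O(s\beta)$ per query, which is $O(s^{3-\delta})$ overall. An amortized update time of $O(\Delta^{1-\delta}/\beta)$ would thus give total time $O(s^{3-\delta})$. The updates depend only on the matrix and the queries, so the adversary is oblivious.
\end{proof}

\end{document}
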